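\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}

\title{Cliques in graphs with a forbidden immersion or subdivision:\\ an exact bound and a smaller exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which graphs have the most cliques once an immersion or a subdivision of $K_t$ is excluded? We prove that, for large $t$, a graph on $n\ge t-2$ vertices with no strong $K_t$-immersion has at most $2^{t-2}(n-t+3)$ cliques, and that it attains this bound exactly when it is a $(t-2)$-tree. This confirms, for large $t$ and all $n$, a conjecture of Fox and Wei, who proved the bound $2^{t+\log^2t}n$. We also show that, for large $t$, a graph on $n$ vertices with no $K_t$-subdivision has at most $2^{1.19t}n$ cliques. The previous exponential constant was $1.817$, and the conjectured one is $\frac23\log_23\approx1.057$.
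\end{abstract}

\section{Introduction}

The problem of maximizing the number of cliques in a graph that avoids a given structure goes back to Zykov \cite{Zy}, who showed that the Tur\'an graph is optimal when the structure is a complete subgraph. When a complete minor is excluded, the maximum is linear in the number $n$ of vertices, and the question is how the coefficient grows. Wood \cite{Wo} asked whether it is at most exponential in the order $t$ of the minor. Lee and Oum \cite{LO} proved that it is, and Fox and Wei \cite{FWminor} showed that it equals $3^{2t/3+o(t)}$. More recently, Shi and Wei \cite{SW} treated cliques of a given order, and Hou and Zhao \cite{HZ} treated maximal cliques.

This paper concerns two other containment relations. A \emph{weak $K_t$-immersion} consists of $t$ \emph{branch vertices} and $\binom t2$ edge-disjoint paths, one joining each pair of them. It is \emph{strong} if no branch vertex is internal to a path. A strong immersion whose paths are internally vertex-disjoint is a \emph{$K_t$-subdivision}. We write $c(G)$ for the number of cliques of $G$, counting the empty one.

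DeVos, Dvo\v r\'ak, Fox, McDonald, Mohar and Scheide \cite{DeVos} showed that minimum degree linear in $t$ forces a strong $K_t$-immersion. By a theorem of Dvo\v r\'ak and Yepremyan \cite{DY}, minimum degree $11t+7$ is enough, and Gauthier, Le and Wollan \cite{GLW} obtained $7t+7$ for weak immersions. Fox and Wei \cite{FW} used the linear bound to prove that $c(G)\le2^{t+\log^2t}n$ when $t$ is large and $G$ has no strong $K_t$-immersion. They conjectured that the true maximum is $2^{t-2}(n-t+3)$.

Our first theorem proves this conjecture for large $t$ and identifies the extremal graphs. A \emph{$(t-2)$-tree} is a graph built from $K_{t-2}$ by repeatedly adding a vertex whose neighborhood is a clique of order $t-2$.

\begin{thm}\label{thm:imm}
There is $t_0$ such that the following holds for all $t\ge t_0$ and $n\ge t-2$. If $G$ has $n$ vertices and no strong $K_t$-immersion, then
\[c(G)\le2^{t-2}(n-t+3),\]
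with equality if and only if $G$ is a $(t-2)$-tree.
\end{thm}

As observed in \cite{FW}, the bound is attained by joining $K_{t-2}$ completely to an independent set. Only $t-2$ vertices of this graph can have degree at least $t-1$, so it does not even have a weak $K_t$-immersion. Theorem \ref{thm:imm} therefore gives the exact answer for both kinds of immersion. The theorem would be immediate if minimum degree $t-1$ forced a strong $K_t$-immersion, but examples going back to Seymour show that it does not (see \cite{DeVos}).

For graphs with no $K_t$-subdivision, Lee and Oum \cite{LO} proved $c(G)\le2^{5t+o(t)}n$, and Fox and Wei \cite{FW} improved this to $2^{1.817t+o(t)}n$ with a computer-assisted optimization. We know of no later improvement. Our second theorem lowers the constant further, with a short proof that can be checked by hand.

\begin{thm}\label{thm:sub}
If $t$ is sufficiently large and $G$ has $n\ge1$ vertices and no $K_t$-subdivision, then $c(G)\le2^{1.19t}n$.
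\end{thm}

Wood's example \cite{Wo}, a disjoint union of complements of perfect matchings, shows that the constant is at least $\frac23\log3\approx1.057$. Fox and Wei conjectured that this is the correct value. Theorem \ref{thm:sub} closes more than four fifths of the gap, but it does not prove their conjecture.

Both proofs use the peeling method of Kleitman and Winston \cite{KW}, as applied to cliques in \cite{LO,FWminor,FW}, but only for preliminary reductions. For Theorem \ref{thm:imm}, we view the cliques of order nearly $t$ as a metric space and cover it by balls at many scales simultaneously. For Theorem \ref{thm:sub}, we expose a random clique one vertex at a time and convert the information revealed into a set of branch vertices. Counting by the entropy of a random independent set is familiar from the work of Kahn \cite{Ka}.

\medskip
\noindent\textbf{Organization:} Section \ref{sec:imm} treats immersions and Section \ref{sec:sub} treats subdivisions. The two can be read independently. Section \ref{sec:rem} discusses what remains open, and the appendix verifies two numerical inequalities. We write $\log$ for the logarithm in base $2$ and $\ln$ for the natural logarithm. Throughout, $t$ is sufficiently large, implied constants are absolute, and $o(\cdot)$ refers to $t\to\infty$. A vertex is not counted among its own non-neighbors.

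\section{Cliques in graphs without a $K_t$-immersion}\label{sec:imm}

Call a graph \emph{free} if it has no strong $K_t$-immersion. We first give two ways of building an immersion. We then study how the large cliques of a free graph are arranged, and finally prove Theorem \ref{thm:imm} by induction. Besides the theorems of Menger and Vizing, the integrality of network flows and the Chernoff--Hoeffding bounds, we use the following results.

\begin{itemize}
\item[(A)] (Dvo\v r\'ak and Yepremyan \cite{DY}.) Every free graph has a vertex of degree at most $11t+6$. Hence its vertices can be ordered so that each has at most $12t$ earlier neighbors.
\item[(B)] (Fox and Wei \cite[Lemma 2.1]{FW}.) A free graph on $m\ge t$ vertices has a vertex with at least $(m-t+2)/2$ non-neighbors.
\item[(C)] (Sah, Sawhney, Stoner and Zhao \cite{SSSZ}.) A graph $H$ without isolated vertices has at most $\prod_{uv\in E(H)}(2^{d(u)}+2^{d(v)}-1)^{1/(d(u)d(v))}$ independent sets.
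\item[(D)] (Lov\'asz \cite{Lov}, Cherkassky \cite{Ch}.) Let $S$ be a vertex set in a multigraph in which all vertices outside $S$ have even degree. An \emph{$S$-path} joins two distinct vertices of $S$ and has no internal vertex in $S$. There is a family of edge-disjoint $S$-paths such that, for every $x\in S$, the number of its members with an end at $x$ equals the maximum number of edge-disjoint paths from $x$ to $S\setminus\{x\}$.
\end{itemize}

\subsection{Building clique immersions}

The first lemma deals with graphs on barely more than $t$ vertices. It routes paths of length two by means of an edge-coloring, an idea which also appears in \cite{DeVos}.

\begin{lem}\label{lem:few}
Let $0\le r\le t^{1/3}$. If $G$ is free, has $n=t+r$ vertices and has minimum degree at least $t-1$, then $c(G)<2^{t-2}(r+3)$.
\end{lem}

\begin{proof}
Suppose instead that $c(G)/2^n\ge(r+3)2^{-r-2}$. The complement $H$ of $G$ has maximum degree at most $r$. If $r=0$, then $G=K_t$. If $r=1$, then $H$ is a matching with $(3/4)^{e(H)}\ge1/2$, so $e(H)\le2$. We then join the ends of each edge of $H$ through one fixed isolated vertex of $H$, which gives a strong $K_t$-immersion. So let $r\ge2$.

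We claim that $e(H)<r(r+1)$. By (C), $c(G)/2^n$ is at most the product over the edges of $H$ of
\[w(a,b)=(2^{-a}+2^{-b}-2^{-a-b})^{1/(ab)},\]
where $a\le b$ are the degrees of the ends. If $r=2$, each factor is at most $w(2,2)=(7/16)^{1/4}$, and $(7/16)^{6/4}<5/16$ gives the claim. Let $r\ge3$. The inequality $1+(y-1)2^{-b}\le y^{1/b}$ holds at $y=1$ and $y=2^b$, and so by concavity at $y=2^a$. Thus $w(a,b)\le2^{-(b-1)/b^2}$. Since also $w(1,1)=3/4$, each factor is at most $2^{-(r-1)/r^2}$. With $r(r+1)$ or more edges the product would be at most $2^{-r+1/r}<(r+3)2^{-r-2}$. This proves the claim.

We can therefore choose a set $Z$ of $r$ isolated vertices of $H$. The other $t$ vertices will be the branch vertices. By Vizing's theorem, $E(H)$ splits into $r+1$ matchings, and the smallest one, $J$, has at most $r-1$ edges. Assign the other matchings to distinct vertices of $Z$, and for an edge $uv$ in the matching assigned to $z$ use the path $uzv$. Each end of an edge of $J$ still has an unused edge to $Z$.

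It remains to see that any list of at most $r-1$ pairs of vertices in the clique $Z$ can be joined by edge-disjoint paths inside $Z$. We use induction on $r$, ignoring pairs with equal ends. Some vertex $z$ is in at most one pair. If it is in one, join that pair by an edge. Otherwise join any one pair through $z$. Now delete $z$ and apply induction. Thus $G$ is not free, a contradiction.
\end{proof}

For the next lemma, let $T,Z,U$ be disjoint vertex sets of a graph $G$, with $|T|=t$ and $|Z|=h\ge1$. For $x\in T$, let $m(x)$ be the number of non-neighbors of $x$ in $T$. A \emph{leg} is a path that starts in $T$, ends in $U$, and has no other vertex in $T$.

\begin{lem}\label{lem:link}
Suppose that $m(x)\le3h$ for all $x\in T$ and that $\sum_{x\in T}m(x)\le18h^2$. Let $B\subseteq T$, and let $\mathcal L$ be a family of edge-disjoint legs consisting of $m(x)$ legs from each $x\in B$. Suppose also that
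\begin{itemize}
\item[(a)] each $x\in T\setminus B$ with $m(x)>0$ has at least $150h$ neighbors in $U$, and
\item[(b)] each $u\in U$ is the end of at most $h/8$ legs of $\mathcal L$, and has at least $3h/4$ edges to $Z$ that are on no leg of $\mathcal L$.
\end{itemize}
Then $G$ is not free.
\end{lem}

\begin{proof}
Give each $x\in T\setminus B$ exactly $m(x)$ new legs of length one. We choose them one at a time, always ending at a vertex that has so far received fewer than $h/8$ new legs. This rule excludes at most $144h$ vertices, and fewer than $3h$ edges at $x$ are already used, so (a) leaves a choice. Now each vertex of $U$ is the end of fewer than $h/4+1$ legs.

Assign to each nonadjacent pair $x,y\in T$ its own leg from $x$ and its own leg from $y$, and treat the pairs in turn. Let the two legs end at $u$ and $u'$. If $u\ne u'$, add unused edges $uz$ and $zu'$ with $z\in Z$. Such a $z$ exists, since each of $u,u'$ still has more than $3h/4-h/4=h/2$ unused edges to $Z$. The edges assigned to $x,y$ now contain a path from $x$ to $y$ with no internal vertex in $T$. These paths and the edges of $G[T]$ form a strong $K_t$-immersion.
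\end{proof}

\subsection{On the arrangement of large cliques}

Let $k$ be an integer with $1\le k\le\log^3t$. A \emph{$k$-block}, or simply a \emph{block}, is a clique of order exactly $t-k$. The \emph{distance} between blocks $Q$ and $Q'$ is $|Q\setminus Q'|$; this is a metric. Let $W(Q,R)$ be the union of all blocks at distance at most $R$ from $Q$. A clique is \emph{$k$-small} if it lies in no clique of order at least $t-k$. A $k$-small clique remains $k$-small in every induced subgraph containing it.

We first show that small cliques are few. The first half of the proof is the peeling argument of \cite{FW}.

\begin{lem}\label{lem:small}
For every integer $j\ge1$, a free graph on at most $t+j$ vertices has at most $2^{t-k/5+\log^2(2j)}$ cliques that are $k$-small.
\end{lem}

\begin{proof}
Let $g(j)$ be the least number such that every free graph on at most $t+j$ vertices has a family of at most $g(j)$ vertex sets, each of size at most $t$, with every clique inside one of them. Then $g(0)=1$. Splitting the cliques according to whether they contain the vertex given by (B), we get $g(j)\le g(j-1)+g(\lfloor j/2\rfloor)$. Hence $g(j)\le2j\,g(\lfloor j/2\rfloor)$, and so $g(j)\le2^{\log^2(2j)}$.

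Consider the graph induced on one of these sets, and take a maximal matching in its complement, of size $\nu$ say. The graph has at most $2^t(3/4)^\nu$ cliques. The unmatched vertices form a clique, so a maximal clique is determined by its matched vertices. There are thus at most $3^\nu$ maximal cliques, and at most $3^\nu2^{t-k}$ cliques that are $k$-small. Since $3^5<4^4$, the smaller of the two bounds is at most
\[\bigl(2^t(3/4)^\nu\bigr)^{4/5}\bigl(3^\nu2^{t-k}\bigr)^{1/5}\le2^{t-k/5}.\qedhere\]
\end{proof}

The next lemma shows that, in the graphs relevant to the induction, a ball of blocks covers few vertices. The difficulty is that a branch vertex may have degree exactly $t-1$. Every one of its edges must then be used, including those that leave the ball.

\begin{lem}\label{lem:ball}
Let $G$ be free and $(t-2)$-connected, with minimum degree at least $t-1$. If $Q$ is a block and $R$ is an integer with $\log^7t\le R\le2t^{1/4}$, then $|W(Q,R)|\le t+10^6kR$.
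\end{lem}

\begin{proof}
Suppose not. Adding blocks to $Q$ one at a time, we find a union $W\supseteq Q$ of blocks within distance $R$ of $Q$ such that $P=W\setminus Q$ has size $p$ with $10^6kR\le p\le(10^6k+1)R$. Each vertex of $P$ has at most $R$ non-neighbors in $Q$ and at least $t-k-1$ neighbors in $W$. As $pR=o(t)$, at least $t/2$ vertices of $Q$ are adjacent to all other vertices of $W$.

Call a vertex of $W$ \emph{popular} if it has at least $p/1000$ neighbors in $P$. There are at most $pR$ nonadjacent pairs between $P$ and $Q$, so at most $2R$ vertices of $Q$ are unpopular and at least $t-3R$ are popular. Put $h=3R$ if $W$ has at least $t+3R$ popular vertices, and $h=6R$ otherwise. Let $Z$ consist of $h$ vertices of $Q$ adjacent to all other vertices of $W$, and let $Y$ be the set of popular vertices outside $Z$.

We will contradict Lemma \ref{lem:link}, using a $t$-set $T$ with $Y\cap Q\subseteq T\subseteq W\setminus Z$ and the sets
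\[U=W\setminus(T\cup Z),\qquad B=T\setminus Y.\]
For any such $T$ we have $|T\cap P|\le3R+h\le2h$. Hence $m(x)\le2h+R\le3h$. Every nonadjacent pair in $T$ meets $P$, so $\sum m(x)\le12h^2$. A popular vertex has at least $p/1000-2h\ge150h$ neighbors in $U$, so (a) holds. It remains to choose $T$ and legs satisfying (b).

If $h=3R$, we take $T\subseteq Y$, and no legs are needed. So assume that $h=6R$. Then $t-9R\le|Y|<t-3R$, and $P_0=P\setminus Y$ has at least $p/2$ vertices. Put $S=W\setminus Y$. For $x\in P_0$ let
\[j_x=\max\{0,\,t-1-|N(x)\cap W|\}\le k.\]
By the minimum degree condition, $x$ has at least $j_x$ neighbors outside $W$.

\medskip\noindent\emph{Step 1: paths returning to $S$.}
For each $x\in P_0$ in turn we choose $j_x$ paths from $x$ to $S\setminus\{x\}$. They will be disjoint apart from $x$, have length at least two, and have all internal vertices outside $W$. Let $X$ be the set of vertices that are the last vertex of at least $pk/R$ paths chosen earlier, so $|X|\le R$. Deleting $Y\cup X\cup\{x\}$ removes at most $t-2R$ vertices and leaves a $k$-connected graph. By Menger's theorem, this graph has $j_x$ disjoint paths from $N(x)\setminus W$ to $S$. Stop each at its first vertex in $S$, and prepend $x$.

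Let $G^*$ be the union of all the chosen paths, with the other vertices of $S$ added as isolated vertices. It avoids $Y$ and has no edge inside $W$. Each vertex of $S$ has degree at most $D=k+pk/R+1$ in $G^*$, and $D=O(k^2)=o(h)$.

Double every edge of $G^*$ and apply (D). We obtain a family of $S$-paths in $G^*$ that uses each edge at most twice, and in which each $x\in P_0$ is an end of at least $2j_x$ paths. Select $2j_x$ of these for $x$, and let $\Gamma(x)$ be the set of their other ends. Then $|\Gamma(x)|\le2k$ and $x\notin\Gamma(x)$.

\medskip\noindent\emph{Step 2: the branch vertices.}
Form a set $A$ by including each vertex of $P_0$ independently with probability $\pi=10h/p$, and let $A'=\{x\in A:\Gamma(x)\cap A=\emptyset\}$. Then
\[\E|A'|\ge(p/2)\pi(1-2k\pi)\ge4h.\]
An unpopular vertex has on average at most $h/100$ neighbors in $A$. The probability that some unpopular vertex has more than $h/20$ is at most $|W|e^{-\Omega(h)}\le1/p$. Since $|A'|\le p$, there is an outcome in which none does and $|A'|\ge4h-1\ge9R$. Choose $B\subseteq A'$ with $|B|=t-|Y|$, and put $T=Y\cup B$. Then $S\setminus B=U\cup Z$, and all vertices of $U$ are unpopular.

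\medskip\noindent\emph{Step 3: the legs.}
Send half a unit of flow along each path selected for a vertex $x\in B$, starting at $x$. All these paths end in $U\cup Z$, so none is selected twice, and each edge carries at most one unit. Each $x\in B$ sends out $j_x$ units, no flow enters $B$, and none leaves $U\cup Z$. By integrality, there is an integral flow with the same properties. It yields edge-disjoint $S$-paths in $G^*$ ending in $U\cup Z$, with $j_x$ of them starting at each $x\in B$.

Add the edges from $B$ to $U\cup Z$ as paths of length one. Each $x\in B$ now has
\[j_x+|N(x)\cap W|-|N(x)\cap T|\ge m(x)\]
paths, and we keep exactly $m(x)$ of them.

A vertex $z\in Z$ is the end of at most $|B|+D\le2h$ paths. Extend the paths ending in $Z$ one at a time, each by an unused edge $zu$, where $u\in U$ has so far been used in fewer than $h/20$ extensions. At most $40h+2h<|U|$ choices of $u$ are excluded, so this is possible. All our paths are now legs. Each $u\in U$ is the end of at most $h/20+D+(h/20+1)\le h/8$ of them, and they use at most $h/20+1$ of its $h$ edges to $Z$. Thus (b) holds, and we have the desired contradiction.
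\end{proof}

We next bound the number of balls needed to cover all blocks. We start with a packing statement at a single scale.

\begin{lem}\label{lem:pack}
There is an absolute constant $M\ge2$ with the following property. For every integer $j\ge1$, in any list of $M$ cliques of order at least $t-j$ in a free graph on at most $t+1200j$ vertices, some two share at least $t-4j$ vertices.
\end{lem}

\begin{proof}
We show by induction on $a$ that some number $M_a$ works for graphs on at most $t+aj/2$ vertices. If there are at most $t+j$ vertices, any two of the cliques share at least $t-3j$ vertices. So we can take $M_2=2$.

Let $a>2$ and $M_a=aM_{a-1}$, and assume that there are more than $t+j$ vertices. If a vertex with at least $j/2$ non-neighbors lies in $M_{a-1}$ of the cliques, delete its non-neighbors and apply induction. Suppose there is no such vertex. By (B), fewer than $t+j$ vertices have fewer than $j/2$ non-neighbors. Let $W$ be a set of $t+j$ vertices containing them all. The cliques in the list have on average at most $(aj/2)M_{a-1}/M_a=j/2$ vertices outside $W$. Some two therefore have at most $j$ vertices outside $W$ in total, and these two share at least $2(t-j)-j-(t+j)=t-4j$ vertices.
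\end{proof}

Fix this $M$. A family $\cN$ of blocks is \emph{$R$-separated} if distinct members have distance at least $R$. For $Q\in\cN$, a vertex $x\in Q$ is \emph{rare for $Q$ in $\cN$} if fewer than $M$ members of $\cN$ within distance $t/20$ of $Q$ contain $x$.

\begin{lem}\label{lem:rare}
Let $R$ be an integer with $\log^7t\le R\le t$, and let $\cN$ be an $R$-separated family of blocks in a free graph. If distinct $Q,Q'\in\cN$ have distance less than $2R$, then one of them has at least $R/4$ rare vertices.
\end{lem}

\begin{proof}
If $R>t/20$, every vertex of $Q$ is rare for $Q$. So let $R\le t/20$, and suppose the conclusion fails. Let $d$ be the distance between $Q$ and $Q'$, and put $h=\lceil d/3\rceil\le R$. Let $X$ consist of the vertices of $Q\setminus Q'$ that are not rare for $Q$ and those of $Q'\setminus Q$ that are not rare for $Q'$. Then $|X|\ge2d-R/2\ge3d/2$.

Each $x\in X$ lies in $M$ members of $\cN$, all within distance $t/20$ of $Q$ or all within distance $t/20$ of $Q'$. By Lemma \ref{lem:pack} with $j=\lfloor R/5\rfloor$, their union has more than $t+1200j\ge|Q\cup Q'|+150h$ vertices. Choose $150h$ vertices of this union outside $Q\cup Q'$. They are neighbors of $x$, and each has at most $t/20$ non-neighbors in $Q\cap Q'$. Let $U$ be the set of vertices chosen for all $x\in X$, so $|U|\le2t^2$.

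Since $|Q\cap Q'|\ge t/2$, a given $u\in U$ has more than $h/4$ non-neighbors in a random $h$-subset of $Q\cap Q'$ with probability $e^{-\Omega(h)}$. So there is an $h$-set $Z\subseteq Q\cap Q'$ in which every $u\in U$ has at least $3h/4$ neighbors. The set $((Q\cap Q')\setminus Z)\cup X$ has at least $t-k-h+d/2\ge t$ vertices. Let $T$ consist of $t$ of them. Then $m(x)=0$ outside $X$, and $m(x)\le d\le3h$ on $X$, so $\sum m(x)\le2d^2\le18h^2$. Lemma \ref{lem:link} with $B=\emptyset$ gives a contradiction.
\end{proof}

Let $\cR$ be the set of powers of two that are at least $\log^7t$. The point of the next lemma is that it bounds a sum over all scales, so most individual scales satisfy a much better bound.

\begin{lem}\label{lem:net}
Let $G$ be a free graph on $n\ge t$ vertices. There are families $\cN_R$ of blocks, for $R\in\cR$, such that every block has distance less than $2R$ from some member of $\cN_R$, and
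\[\sum_{R\in\cR}R\max\{|\cN_R|-1,0\}=O(n-t+k).\]
\end{lem}

\begin{proof}
We may assume that there is a block. For the least $R\in\cR$, let $\cN_R$ be a maximal $R$-separated family. Suppose that an $R$-separated family $\cN_R$ has been defined, with $R\le t$. By Lemma \ref{lem:rare}, its members with fewer than $R/4$ rare vertices are $2R$-separated. Extend them to a maximal $2R$-separated subfamily $\cN_{2R}$ of $\cN_R$. Once $R>t$, a single block remains, and we keep it at all later scales. By maximality and the triangle inequality, every block is within distance $R+R/2+\cdots<2R$ of $\cN_R$.

Put $n_R=|\cN_R\setminus\cN_{2R}|$ and $r=n-t+k$. Since $|\cN_R|-1=\sum_{R'\ge R}n_{R'}$, it suffices to show that $\sum_RRn_R=O(r)$.

A \emph{charge of level $R$} is a pair $(x,Q)$ such that $Q\in\cN_R\setminus\cN_{2R}$ and $x$ is rare for $Q$ in $\cN_R$. There are at least $Rn_R/4$ charges of level $R$. Let $\cF_x$ be the set of blocks $Q$ for which $(x,Q)$ is a charge. As the families $\cN_R$ are nested, we have the following.
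\begin{itemize}
\item[$(*)$] If $Q$ has the lowest level in a subfamily of $\cF_x$, then fewer than $M$ members of the subfamily are within distance $t/20$ of $Q$.
\end{itemize}

Suppose first that $r>t/20$, so $n=O(r)$. Order the vertices as in (A), and call the last $\ell=\lfloor t/200\rfloor$ vertices of a block its \emph{tail}. We claim that, for each ordered pair $(x,w)$ of adjacent vertices, fewer than $M^2$ members of $\cF_x$ have $w$ in their tail. Otherwise $(*)$ lets us greedily select $M$ of them with pairwise distances greater than $t/20$. Let $y$ be the later of $x$ and $w$. It lies in the tail of each selected block. Removing the tails therefore leaves $M$ cliques of order at least $t-2\ell$ among the at most $12t\le t+2400\ell$ earlier neighbors of $y$. By Lemma \ref{lem:pack} with $j=2\ell$, two selected blocks have distance at most $8\ell<t/20$. This contradiction proves the claim.

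Each charge $(x,Q)$ gives at least $\ell-1$ choices of $w\ne x$ in the tail of $Q$, and there are at most $24tn$ ordered pairs of adjacent vertices. So the number of charges is at most $24tnM^2/(\ell-1)=O(r)$, as required.

Now suppose that $r\le t/20$. Each block omits exactly $r$ vertices of $G$, so any two blocks have distance at most $r$. Hence $n_R=0$ for $R>r$, and $|\cF_x|<M$ for all $x$ by $(*)$. The scales with $|\cN_R|\le2M$ contribute at most $4Mr$ to $\sum Rn_R$. If there are other scales, let $R^*$ be the largest of them. A vertex in a charge of level at most $R^*$ lies in fewer than $M$ members of $\cN_{R^*}$, so more than half of those members omit it. By double counting, there are at most $2r$ such vertices. There are thus at most $2Mr$ charges of level at most $R^*$, and again $\sum Rn_R=O(r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:imm}}

Write $f(n)=2^{t-2}(n-t+3)$. Every $(t-2)$-tree on $n$ vertices has exactly $f(n)$ cliques. We prove by induction on $n$ that a free graph $G$ has at most $f(n)$ cliques, with equality only if it is a $(t-2)$-tree. The case $n=t-2$ is clear, so let $n>t-2$.

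If some vertex $v$ has degree at most $t-2$, then
\[c(G)=c(G-v)+c(G[N(v)])\le f(n-1)+2^{t-2}=f(n).\]
Equality forces $G-v$ to be a $(t-2)$-tree and $N(v)$ to be a clique of order $t-2$. We may therefore assume that $G$ has minimum degree at least $t-1$, and we must show that $c(G)<f(n)$.

Suppose that a set $S$ of at most $t-3$ vertices separates $G$. Then $G$ is the union of proper induced subgraphs $G_1,G_2$ whose vertex sets meet in $S$. Each has at least $t$ vertices, by the minimum degree condition. The empty clique is counted in both, so
\[c(G)<c(G_1)+c(G_2)\le2^{t-2}(n+|S|-2t+6)\le f(n).\]
We may thus assume that $G$ is $(t-2)$-connected. By Lemma \ref{lem:few}, we may also assume that $r=n-t>t^{1/3}$. We will show that $c(G)=o(2^tr)$, which suffices.

Let $1\le k\le\log^3t$, and let $R\in\cR$ with $R\le t^{1/4}$. Take $\cN_R$ from Lemma \ref{lem:net}. A clique $K$ of order at least $t-k$ contains a block $Q'$, which is within distance $2R-1$ of some $Q\in\cN_R$. Each vertex of $K$ lies in a block within distance $1$ of $Q'$, so $K\subseteq W(Q,2R)$. Together with Lemma \ref{lem:ball}, this gives the following.
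\begin{itemize}
\item[$(**)$] There are $|\cN_R|$ sets, each of size at most $t+2\cdot10^6kR<n$, such that every clique that is not $k$-small lies in one of them.
\end{itemize}
Put $k_1=\lfloor\log^3t\rfloor$ and $k_2=\lfloor(\log\log t)^3\rfloor$. We count three types of cliques.

The first type consists of the $k_1$-small cliques. By (A), every clique lies in one of $n$ sets of size at most $12t+1$, namely a vertex together with its earlier neighbors. By Lemma \ref{lem:small}, the number of cliques of this type is at most
\[n2^{t-k_1/5+O(\log^2t)}\le2^tn/t=o(2^tr).\]

The second type consists of the cliques that are $k_2$-small but not $k_1$-small. Apply $(**)$ with $k=k_1$ and the least $R\in\cR$. By Lemma \ref{lem:net}, these cliques lie in $O(r)$ sets of size at most $t+O(\log^{10}t)$. By Lemma \ref{lem:small}, their number is at most
\[O(r)\,2^{t-k_2/5+O((\log\log t)^2)}=o(2^tr).\]

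The remaining cliques are not $k_2$-small. Take $k=k_2$. There are $\Omega(\log t)$ scales $R\in\cR$ with $R\le t^{1/4}$, so by Lemma \ref{lem:net} one of them satisfies
\[R|\cN_R|\le t^{1/4}+O(r/\log t).\]
The sets in $(**)$ are proper subsets of $V(G)$, so by induction each contains $O(2^tk_2R)$ cliques. The number of cliques of the third type is therefore
\[O\bigl(2^tk_2(t^{1/4}+r/\log t)\bigr)=o(2^tr).\]

All three estimates are uniform in $n$. Hence $c(G)<2^{t-2}r<f(n)$ once $t$ exceeds an absolute constant. \qed

\section{Cliques in graphs without a $K_t$-subdivision}\label{sec:sub}

Fox and Wei \cite[Lemma 3.1]{FW} observed that a very dense graph on $m$ vertices has a $K_t$-subdivision as soon as some $t$-set spans somewhat fewer than $m-t$ nonadjacent pairs. In the complement, the task is thus to find a large sparse set in a graph with many independent sets. We first find a fractional version of such a set. We then round it to bound the number of cliques in very dense graphs, and finally pass to general graphs by peeling.

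\subsection{Sparse weightings from independent sets}

Set $\kappa=0.824$ and $\lambda=0.46$. For $0<q\le1/2$, define
\[\eta(q)=-q\ln q-(1-q)\ln(1-q),\qquad\tau(q)=\frac{\eta(q)}\kappa,\qquad\sigma(q)=\frac{\tau(q)-q}{1-q}.\]
The following inequalities are proved in Appendix \ref{app}.

\begin{lem}\label{lem:num}
For $0<q\le1/2$, we have $0\le\sigma(q)\le1$ and
\begin{align}
\lambda\sigma(q)\sqrt q&\le1-\sqrt{1-q},\label{eq:one}\\
\tau(q)&\le4\lambda\sqrt q\,(1-\lambda\sqrt q).\label{eq:two}
\end{align}
\end{lem}

For a graph $H$ and $x\in[0,1]^{V(H)}$, write $|x|=\sum_vx_v$ and $e(x)=\sum_{uv\in E(H)}x_ux_v$. The next lemma is the main step in this section.

\begin{lem}\label{lem:weight}
Let $H$ have $m$ vertices and $N$ independent sets. There is a random $x\in[0,1]^{V(H)}$ with
\[\E\bigl[|x|+e(x)\bigr]\le m\qquad\text{and}\qquad\E\bigl[(\ln N-\kappa|x|)^2\bigr]\le(1+\ln(m+1))\ln N.\]
\end{lem}

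\begin{proof}
Let $I$ be a uniformly random independent set of $H$. We expose $I$ in steps, maintaining a set $A$ of undecided vertices. Initially $A=V(H)$ and $x=0$. For $u\in A$, let $p_u$ be the probability that $u\in I$, conditional on what has been exposed. At each step choose $v\in A$ with $p_v$ largest, put $q=p_v$, and expose whether $v\in I$.
\begin{itemize}
\item If $v\in I$, set $x_v=1$, and remove $v$ and its neighbors from $A$.
\item If $v\notin I$, set $x_v=\sigma(q)$, and remove $v$ from $A$.
\end{itemize}
We stop when $A$ is empty. The conditional expectation of $x_v$ in this step is $\tau(q)$. At every stage, $I\cap A$ is conditionally uniform among the independent sets of $H[A]$. It follows that $q\le1/2$. Also, $I\cap A$ is nonempty with probability at least $|A|/(|A|+1)$, so $q\ge1/(m+1)$.

For the current $x$, let $j_u=\sum_{w\in N_H(u)}x_w$, and consider the potential
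\[\Phi=|x|+e(x)+\sum_{u\in A}\bigl(1+\lambda j_u\sqrt{p_u}\bigr)^2.\]
It equals $m$ at the start and $|x|+e(x)$ at the end. To prove the first assertion, we check that no step increases $\Phi$ in conditional expectation. There are three contributions.

First, $|x|+e(x)$ increases by $\tau(q)(1+j_v)$ in expectation, while the term for $v$ leaves the sum. With $z=\lambda\sqrt q$, inequality \eqref{eq:two} and $4ab\le(a+b)^2$ give
\[\tau(q)(1+j_v)\le4\cdot z(1+j_v)\cdot(1-z)\le(1+j_vz)^2.\]
So the departing term pays for the increase.

Next, let $u\in A$ be adjacent to $v$. With probability $q$ its term disappears. Otherwise $j_u$ becomes $j_u+\sigma(q)$ and $p_u$ becomes $p_u/(1-q)$. The expected new term is therefore
\[\Bigl(\sqrt{1-q}+\lambda\sigma(q)\sqrt{p_u}+\lambda j_u\sqrt{p_u}\Bigr)^2\le\bigl(1+\lambda j_u\sqrt{p_u}\bigr)^2,\]
by $p_u\le q$ and \eqref{eq:one}.

Finally, let $u\in A$ be a non-neighbor of $v$. Then $u$ stays in $A$, the value $j_u$ does not change, and the new value of $p_u$ has the old one as its mean. The function $p\mapsto(1+\lambda j_u\sqrt p)^2$ is concave, so this term does not increase in expectation either.

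For the second assertion, let $Y_v$ be $-\ln q$ if the step finds $v\in I$, and $-\ln(1-q)$ otherwise. The outcomes of the steps determine $I$ and are determined by it, so their conditional probabilities multiply to $1/N$. Thus $\sum Y_v=\ln N$ in every run, and
\[\ln N-\kappa|x|=\sum(Y_v-\kappa x_v),\]
where the sums are over the steps. Both $Y_v$ and $\kappa x_v$ have conditional mean $\eta(q)$, so the summands are martingale differences. Since $0\le Y_v\le\ln(m+1)$ and $0\le\kappa x_v\le1$, we have $(Y_v-\kappa x_v)^2\le\ln(m+1)Y_v+\kappa x_v$. Taking expectations and summing over the steps gives the assertion.
\end{proof}

\subsection{Cliques in very dense graphs}

From now on let $\varepsilon=10^{-4}$.

\begin{lem}\label{lem:dense}
Let $G$ have $m\le t^3$ vertices, each with at most $\varepsilon m$ non-neighbors. If $G$ has no $K_t$-subdivision, then $c(G)\le e^{0.8246t}$.
\end{lem}

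\begin{proof}
Suppose that $N=c(G)>e^{0.8246t}$, and apply Lemma \ref{lem:weight} to the complement $H$ of $G$. By Markov's inequality, $|x|+e(x)\le(1+\varepsilon)m$ with probability at least $\varepsilon/(1+\varepsilon)$. By Chebyshev's inequality, $\kappa|x|\ge(1-\varepsilon)\ln N$ with probability $1-O((\log t)/t)$. Fix $x$ with both properties. Then $|x|\ge1.0006t$, so the vector $y=tx/|x|$ satisfies $|y|=t$ and
\[t+e(y)\le\frac{(1+\varepsilon)m}{1.0006}\le(1-2\varepsilon)m.\]

We round $y$ by the pipage method of Ageev and Sviridenko \cite{AS}. If $y$ is not integral, it has two coordinates strictly between $0$ and $1$. Moving weight from one to the other changes $e(y)$ by a concave function of the amount moved. So we can make one of them integral without increasing $e(y)$. Repeating this gives a $t$-set $T$ that spans at most $m-t-2\varepsilon m$ edges of $H$.

Any two vertices of $T$ have at least $m-t-2\varepsilon m$ common neighbors in $G$ outside $T$. We can thus assign distinct common neighbors to the nonadjacent pairs of $T$. This gives a $K_t$-subdivision, a contradiction.
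\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}

Let $F(m)$ be the largest number of cliques in a graph with at most $m$ vertices and no $K_t$-subdivision, so $F(0)=1$. Consider such a graph on $m\le t^3$ vertices. Either Lemma \ref{lem:dense} applies, or some vertex has degree at most $(1-\varepsilon)m$, and we split the cliques according to whether they contain it. Hence
\[F(m)\le\max\bigl\{e^{0.8246t},\ F(m-1)+F(\lfloor(1-\varepsilon)m\rfloor)\bigr\}.\]
As $F$ is nondecreasing, it follows that $F(m)\le e^{0.8246t}+mF(\lfloor(1-\varepsilon)m\rfloor)$. Iterating $O(\log t)$ times gives $F(t^3)\le2^{O(\log^2t)}e^{0.8246t}$.

Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that every graph with no $K_t$-subdivision has a vertex of degree $O(t^2)$. We can therefore order the vertices of $G$ so that each has at most $t^3$ earlier neighbors. Counting nonempty cliques by their last vertex, we get
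\[c(G)\le1+nF(t^3)\le2^{1.19t}n,\]
because $1.19\ln2>0.8248$ and $t$ is large. \qed

\section{Concluding remarks}\label{sec:rem}

The threshold $t_0$ given by the proof of Theorem \ref{thm:imm} is very large, since the final count gains a factor of only about $\log t/(\log\log t)^3$ against the constant from Lemma \ref{lem:pack}. The conjecture in \cite{FW} places no restriction on $t$, and our argument does not address the remaining values.

For subdivisions, the conjectured bound $3^{2t/3+o(t)}n$ remains open. The deduction of Theorem \ref{thm:sub} from Lemma \ref{lem:weight} loses an arbitrarily small amount in the exponent, so it would suffice to prove that lemma with $\kappa=\frac23\ln3\approx0.732$. This would require different weights, and not just a better potential. Indeed, with this value of $\kappa$ and with $H$ a disjoint union of triangles, our weights give $\E[|x|+e(x)]\approx3.05$ per triangle, whereas only $3$ is allowed.

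\appendix
\section{Numerical inequalities}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:num}]
By concavity, $2q\ln2\le\eta(q)\le\ln2$. Thus $q\le\tau(q)\le1$, and $0\le\sigma(q)\le1$.

Put $s=\sqrt q$, so $0<s\le1/\sqrt2$. The expansion $-(1-q)\ln(1-q)=q-\sum_{i\ge2}q^i/(i(i-1))$ gives
\[\frac{\eta(q)}s\le g(s):=s(1-2\ln s)-\frac{s^3}2-\frac{s^5}6.\]
We also have $1-\sqrt{1-q}\ge q/2+q^2/8+q^3/16$ and $\kappa/\lambda>1.79$. So \eqref{eq:one} and \eqref{eq:two} follow, respectively, if the functions
\begin{align*}
D_1(s)&=g(s)-0.824s-1.79\Bigl(\frac12-\frac{3s^2}8-\frac{s^4}{16}-\frac{s^6}{16}\Bigr),\\
D_2(s)&=g(s)-1.51616\,(1-0.46s)
\end{align*}
are negative. On our interval $g''(s)\le-2/s-3s\le-2\sqrt6<-4.89$, and
\[1.79\Bigl(\frac34+\frac{3s^2}4+\frac{15s^4}8\Bigr)<2.86.\]
Hence $D_1''<-2$ and $D_2''<-2$. By Taylor's theorem, $D_i(s)\le D_i(s_0)+D_i'(s_0)^2/4$ for any $s$ and $s_0$ in the interval. Direct evaluation gives
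\begin{align*}
D_1(0.5)&=-0.005008\ldots,&D_1'(0.5)&=-0.1166\ldots,\\
D_2(0.6)&=-0.005669\ldots,&D_2'(0.6)&=0.0710\ldots.
\end{align*}
Both functions are therefore at most $-0.005+0.12^2/4<0$.
\end{proof}

\end{document}
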